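\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{Bridge inequalities in Navier-Stokes turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Correlations between the energy dissipation $\eps$ and velocity increments are
bounded directly from the Navier-Stokes equation, without fusion rules or
closure. One side of the first bridge relation is proved at all orders and all
Reynolds numbers: if the structure function of order $p+3$ is bounded by
$r^\zeta$, with $\zeta>1$, then $\av{\eps|\delta u|^p}$, averaged over
separations of size $r$, is bounded by $Cr^{\zeta-1}$. An exact relation, with
explicit finite-size corrections, shows when this bound is attained. For flows
with anomalous dissipation and $\zeta_3=1$ a lower bound is also proved. It
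matches the upper one to first order in $p$, and shows that anomalous velocity
exponents force the dissipation to be intermittent. The higher bridge relations
are proved as upper bounds for the dissipation averaged over one local
turnover time.
\end{abstract}
\maketitle

In a turbulent fluid the energy injected at a scale $L$ is handed down to much
smaller scales, where viscosity removes it at the rate $\eps=\nu|\nabla u|^2$.
At intermediate separations the increments $\delta_hu=u(x+h)-u(x)$ have
power-law moments,
\begin{equation}
S_q(h)=\av{|\delta_hu|^q}\sim|h|^{\zeta_q},
\end{equation}
with concave exponents $\zeta_q$ that depart from Kolmogorov's $q/3$
\cite{K,Fri}. The dissipated energy has first crossed these scales, so $\eps$
should be correlated with the increments. L'vov and Procaccia \cite{LP}
expressed this by the \emph{bridge relations}
\begin{align}
D_p(h)\equiv\av{\eps(x)|\delta_hu|^p}&\sim S_{p+3}(h)/|h|,\label{b1}\\
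\av{\eps(x)\eps(x+h)|\delta_hu|^p}&\sim S_{p+6}(h)/|h|^2,\label{b2}
\end{align}
and by the rule that $n$ factors of $\eps$ give the exponent $\zeta_{p+3n}-n$.
Their derivation rests on fusion rules and on power counting of the nonlinear
term. Multiplicative cascade models lead to the same exponents \cite{BBT}.
Celani and Biskamp \cite{CB} verified (\ref{b1}) and (\ref{b2}) for low-order
longitudinal increments in simulations up to ${\cal R}_\lambda\simeq300$, and
the related multiscale correlations have been examined further since
\cite{FMBG}.

The rigorous results known to us concern other quantities. Eyink \cite{E95}
bounded the moments of the inertial energy flux by structure functions. The
local form of the $4/5$ law \cite{DR,E03} identifies the dissipation tested
against a fixed smooth function. De Rosa and Isett \cite{DI} showed that
dissipation on a thin set forces anomalous exponents. De Rosa, Drivas, Inversi
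and Isett \cite{DDII} found the optimal space-time Besov regularity of the
dissipation of Euler flows with given Besov regularity of the velocity.
Anomalous scaling has recently been proved for a passive scalar in a random
flow \cite{AZ}. None of these results estimates $D_p$, in which the pointwise
dissipation is weighted by a rough function of the same solution at the same
time.

In this Letter we prove the upper bound in (\ref{b1}), give a necessary and
sufficient condition for equality, and derive a lower bound that does not need
this condition. We then turn to (\ref{b2}), for which our results are partial.

The flow obeys
$\partial_tu+u\cdot\nabla u=-\nabla P+\nu\Delta u+f$, with
$\nabla\cdot u=\nabla\cdot f=0$, in a periodic cube of side $L$. Brackets
denote the average over the cube and over a stationary ensemble of smooth
solutions, and $\|g\|_m=\av{|g|^m}^{1/m}$. The fields and their derivatives are
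taken to have finite moments, so that averages of space and time derivatives
vanish; the size of these moments enters no estimate. Isotropy is not assumed.
We measure lengths in units of $L$ and velocities in units of a reference
value $V$, so that $\nu$ is the inverse Reynolds number. For $q\ge3$ and
$0<\sigma\equiv\zeta/q\le1/3$, we say that $H(q,\zeta)$ holds if
\begin{equation}
S_q(h)\le|h|^{\zeta}\quad\text{for all }h,\qquad\|f\|_{q/2}\le1 .
\end{equation}
Any flow satisfies this for a suitable $V$. If $S_q$ has the inertial exponent
$\zeta_q$ and steepens in the dissipation range, one may take $\zeta=\zeta_q$
with $V$ independent of $\nu$. The positive constants $C,c$ depend only on the
exponents and on the parameters named in each statement, never on $\nu$, the
scale or the flow. The scales $\ell$ and $r$ are at most $1$.

We coarse-grain by $\bar g_\ell(x)=\int K_\ell(h)g(x+h)\,dh$, where
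$K_\ell(h)\propto\exp(-\sqrt{1+|h|^2/\ell^2})$ has unit integral over
$\mathbb R^3$. For $0<\theta\le1$ this kernel satisfies
\begin{equation}
|\nabla K_\ell|\le\frac{K_\ell}{\ell},\quad
|\Delta K_\ell|\le\frac{3K_\ell}{\ell^2},\quad
K_\ell(h+y)\le e^{|y|/\ell}K_\ell(h),\quad
K_{\theta\ell}\le\theta^{-3}K_\ell .\label{ker}
\end{equation}
The local velocity fluctuation $v_\ell$ and its energy $k$ are defined by
\begin{equation}
w(x,h)=u(x+h)-\bar u_\ell(x),\qquad
v_\ell^2(x)=2k(x)=\int K_\ell|w|^2dh .
\end{equation}
The vector $U=\bar u_\ell(x)$ minimizes $\int K_\ell|u(x+h)-U|^2dh$. Hence
(\ref{ker}) gives
\begin{equation}
v_\ell^2(x+y)\le e^{|y|/\ell}v_\ell^2(x),\qquad
|\nabla k|\le k/\ell,\qquad
v_{\theta\ell}^2\le\theta^{-3}v_\ell^2 .\label{har}
\end{equation}
We write $\bar D_p(r)=\int K_r(h)D_p(h)\,dh$ for the correlation averaged over
separations of size $r$.

Our starting point is the budget of $k$, a form of the subfilter energy
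equation \cite{Ger,Hill,DDII}. For a constant vector $U$, the field
$e=|u-U|^2/2$ obeys
\[
(\partial_t+U\cdot\nabla)e+\nabla\cdot[(u-U)(e+P)]
=\nu\Delta e-\eps+f\cdot(u-U).
\]
Filter this equation, use $\bar e_\ell=k+|\bar u_\ell-U|^2/2$, and then set
$U=\bar u_\ell(x,t)$. The result is
\begin{equation}
(\partial_t+\bar u_\ell\cdot\nabla)k=-\bar\eps_\ell+Y,\qquad Y=T+N+F,
\label{bud}
\end{equation}
where the transfer, viscous and forcing terms are
\[
T=\int\nabla K_\ell\cdot w\,\big(\tfrac12|w|^2+\delta_hP\big)dh,\quad
N=\frac\nu2\int\Delta K_\ell\,|w|^2dh,\quad
F=\int K_\ell\,w\cdot f(x+h)\,dh .
\]
We replaced $P(x+h)$ by $\delta_hP$ using $\int\nabla K_\ell\cdot w\,dh=0$.

Now multiply (\ref{bud}) by a function $\Phi(k)$, as in the method of Pope and
Ching \cite{PC}. The left side becomes the material derivative of a primitive
of $\Phi$ along an incompressible field, and averages to zero. Thus
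\begin{equation}
\av{\Phi(k)\,\bar\eps_\ell}=\av{\Phi(k)\,(T+N+F)} .\label{ex}
\end{equation}
This holds for continuous $\Phi$ of polynomial growth and, by dominated
convergence, for indicators of intervals. For $\Phi=1$ it is the mean budget
behind the $4/5$ law. (A similar equality, conditioned on $\bar\eps_\ell$
instead of $k$, has been observed numerically \cite{Yao}.)

We also need a two-point version. Let primes denote values at $x+h$, and put
$\kappa=k+k'$. By (\ref{bud}), the operator
$\partial_t+\bar u_\ell(x)\cdot\nabla_x$ applied to $\kappa$ gives
$-\bar\eps_\ell-\bar\eps_\ell'+Y+Y'-\delta_h\bar u_\ell\cdot\nabla k'$.
Multiplying by $\kappa^{p/2}$, with $p>0$, and averaging, we get
\begin{align}
\av{\kappa^{p/2}(\bar\eps_\ell+\bar\eps_\ell')}
&=\av{\kappa^{p/2}(Y+Y')}-J(h),\label{ex2}\\
J(h)\equiv\av{\kappa^{p/2}\,\delta_h\bar u_\ell\cdot\nabla k'}
&=\frac{2}{p+2}\nabla_h\cdot\av{\kappa^{p/2+1}\delta_h\bar u_\ell}.\label{J}
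\end{align}
The second form of $J$ uses $\nabla k'=\nabla_h\kappa$ and
$\nabla_h\cdot\delta_h\bar u_\ell=0$.

Two estimates control the pressure and the viscous term. \emph{Under
$H(q,\zeta)$, and with $p=q-3>0$ in the second of them,}
\begin{equation}
\|\delta_hP\|_{q/2}\le C|h|^{2\sigma},\qquad
\nu S_{p+2}(h)\le C|h|^{\zeta+1}.\label{pv}
\end{equation}
The first is the known double regularity of the pressure \cite{Is}. We prove
both in the form needed here.

Let $g_j=\phi_j*g$, $j\ge0$, be the Littlewood-Paley components of $g$. Here
$\phi_j(h)=\lambda_j^{-3}\phi(h/\lambda_j)$, $\lambda_j=2^{-j}$, and $\phi$ is
an even Schwartz function with Fourier support in an annulus. We have
$\|\delta_hg_j\|_m\le C\min(1,|h|/\lambda_j)\|g_j\|_m$. Summing over $j$ gives,
for $0<t<1$,
\begin{equation}
\|g_j\|_m\le\Lambda\lambda_j^t\ \text{ for all }j
\quad\Longrightarrow\quad\|\delta_hg\|_m\le C\Lambda|h|^t .\label{sum}
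\end{equation}
With $\psi_j=(-\Delta)^{-1}\phi_j$, the Poisson equation for $P$ and
incompressibility give
$P_j=\int\nabla\nabla\psi_j:\delta_hu\otimes\delta_hu\,dh$. Hence
$\|P_j\|_{q/2}\le C\lambda_j^{2\sigma}$, and (\ref{sum}) proves the first
estimate.

For the second, note that $\|u_j\|_q\le C\lambda_j^\sigma$ and
\[
(\partial_t+u\cdot\nabla-\nu\Delta)u_j=Q_j\equiv
\int\big[(\nabla\phi_j\cdot\delta_hu)\,\delta_hu
+\nabla\phi_j\,\delta_hP\big]dh+f_j ,
\]
with $\|Q_j\|_{q/2}\le C\lambda_j^{2\sigma-1}$. Multiplying by $|u_j|^pu_j$
and averaging yields
\[
\nu I_j\le\|u_j\|_q^{p+1}\|Q_j\|_{q/2}\le C\lambda_j^{\zeta-1},\qquad
I_j\equiv\av{|u_j|^p|\nabla u_j|^2}.
\]
Put $m=p+2$ and, following \cite{Pl}, write $u_j=\nabla\cdot A$ with
$A=\nabla\Delta^{-1}u_j$ and $\|A\|_m\le C\lambda_j\|u_j\|_m$. Integration by
parts and H\"older's inequality give
\[
\|u_j\|_m^m\le C\av{|A||u_j|^p|\nabla u_j|}
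\le C\lambda_j\|u_j\|_m^{m/2}I_j^{1/2}.
\]
Therefore $\nu\|u_j\|_m^m\le C\lambda_j^{\zeta+1}$. Since
$(\zeta+1)/m\le(p/3+2)/(p+2)<1$, (\ref{sum}) completes the proof of
(\ref{pv}).

Minkowski's inequality gives
$\|w(\cdot,h)\|_m\le\int K_\ell(y)\|\delta_{h-y}u\|_m\,dy$. Together with
(\ref{ker}), (\ref{pv}) and H\"older's inequality, this yields
\begin{equation}
\begin{gathered}
\|v_\ell\|_q+\|F\|_{q/3}\le C\ell^\sigma,\qquad
\|T\|_{q/3}\le C\ell^{3\sigma-1},\qquad
|N|\le\tfrac32\nu v_\ell^2/\ell^2,\\
\nu\ell^{-2}\av{v_\ell^{p+2}}\le C\ell^{\zeta-1}\quad(p=q-3>0).
\end{gathered}\label{est}
\end{equation}
The last bound makes any assumption on the dissipation range unnecessary.

We can now state the main result. \emph{Let $p>0$ and let $H(p+3,\zeta)$ hold
with $\zeta>1$. Then, for every $\nu>0$ and every $r\le1$,}
\begin{equation}
\bar D_p(r)\le Cr^{\zeta-1}.\label{up}
\end{equation}
\emph{If $\zeta>(p+3)/(p+2)$, no average over separations is needed:}
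\begin{equation}
D_p(h)\le C|h|^{\zeta-1}\qquad(|h|\le1).\label{up2}
\end{equation}
The exponents $\zeta_5=1.53$ and $\zeta_7=1.99$ reported in \cite{CB} satisfy
the stronger condition for $p=2$ and $p=4$. The bounds apply a fortiori to
correlations of $\eps$ with longitudinal increments.

To prove them, consider
$G_\ell(h)=\av{\eps(x)[v_\ell^p(x)+v_\ell^p(x+h)]}$. By (\ref{har}), the
weight $W=\kappa^{p/2}$ satisfies $W(x+y)\ge e^{-p|y|/2\ell}W(x)$, so that
$\bar W_\ell\ge cW$. Since $K_\ell$ is even,
\begin{equation}
G_\ell(h)\le C\av{\eps W}\le C\av{\eps\bar W_\ell}=C\av{\bar\eps_\ell W}.
\label{cmp}
\end{equation}
We bound the last average by (\ref{ex2}), using $\bar\eps_\ell'\ge0$. By
(\ref{est}) and H\"older's inequality,
$\av{W(|Y|+|Y'|)}\le C\ell^{\zeta-1}$. The first form of (\ref{J}), with
$|\nabla k'|\le\kappa/\ell$, gives
$|J(h)|\le C|h|^\sigma\ell^{\zeta-\sigma-1}$. The second form, after an
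integration by parts in $h$, gives
$|\int K_rJ\,dh|\le Cr^{\sigma-1}\ell^{\zeta-\sigma}$. Thus
\begin{equation}
G_\ell(h)\le C\ell^{\zeta-1}\big[1+(|h|/\ell)^\sigma\big],\qquad
\int K_r(h)G_\ell(h)\,dh\le C\ell^{\zeta-1}\quad(\ell\le r).\label{G}
\end{equation}
In particular $\av{\eps v_\ell^p}\le C\ell^{\zeta-1}$.

Next we rebuild the increment from the fluctuations at the scales
$\ell_j=2^{-j}r$. By (\ref{ker}),
$|\bar u_{\ell/2}-\bar u_\ell|\le8v_\ell$ and $|\nabla\bar u_r|\le v_r/r$.
Split the segment from $x$ to $x+h$ into $M=\lceil|h|/r\rceil$ equal steps and
use (\ref{har}) on each. This gives, pointwise,
\[
|\delta_hu(x)|\le8\sum_{j\ge0}\big[v_{\ell_j}(x)+v_{\ell_j}(x+h)\big]
+2\sum_{i=0}^{M-1}v_r(x+ih/M).
\]
For $z_j\ge0$ and $p,\gamma>0$ one has
$(\sum z_j)^p\le C\sum2^{j\gamma}z_j^p$, because each $z_j$ is at most
$2^{-j\gamma/p}(\sum_i2^{i\gamma}z_i^p)^{1/p}$. Hence
\begin{equation}
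D_p(h)\le C\sum_{j\ge0}2^{j\gamma}G_{\ell_j}(h)
+CM^p\sum_{i=0}^{M-1}G_r(ih/M).\label{tel}
\end{equation}
By (\ref{G}), the last term is at most $C(1+|h|/r)^{p+2}r^{\zeta-1}$. To
obtain (\ref{up}), average (\ref{tel}) with $K_r$ and use the second bound in
(\ref{G}), with $\gamma<\zeta-1$. To obtain (\ref{up2}), take $r=|h|$ and use
the first bound, with $\gamma<\zeta-\sigma-1$. Such a $\gamma>0$ exists exactly
when $\zeta>(p+3)/(p+2)$. In both cases the series converges geometrically,
which ends the proof.

The reverse inequality cannot hold for all solutions. In the laminar flow
$u=(\sin2\pi x_2,0,0)$, $f=4\pi^2\nu u$, the correlation $D_p$ is proportional
to $\nu$ while $S_{p+3}$ does not depend on $\nu$. We can, however, say when it
holds. Taking $\Phi=v_r^p$ in (\ref{ex}) and using (\ref{est}), we find under
$H(p+3,\zeta)$ a bridge relation with a known coefficient,
\begin{equation}
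\av{\bar\eps_rv_r^p}=r^{\zeta-1}\Big[\Sigma_p(r)
+O\big(\nu r^{-1-\sigma}\big)+O\big(r^{1-2\sigma}\big)\Big],\qquad
\Sigma_p(r)\equiv r^{1-\zeta}\av{v_r^pT}.\label{coef}
\end{equation}
The generalized skewness $\Sigma_p$ is a bounded inertial-range quantity that
involves no velocity gradients. The two remainders bound the corrections due
to the finite extent of the scaling range. Moreover, \emph{for $p\ge2$,
$\zeta>1$ and every $a>0$,}
\begin{equation}
\av{\bar\eps_rv_r^p}\le C\bar D_p(2r),\qquad
\bar D_p(r)\le a\,r^{\zeta-1}+C_a\av{\bar\eps_rv_r^p}.\label{eqv}
\end{equation}
\emph{Hence, for $\nu^{1/(1+\sigma)}\ll r\ll1$, $\bar D_p$ is of exact order
$r^{\zeta-1}$ if and only if $\Sigma_p$ stays above a positive constant.}

For the first inequality, the minimizing property of $\bar u_r$ and Jensen's
inequality give
\begin{equation}
v_r^p(x+y)\le\int K_r(h)\,|u(x+y+h)-u(x)|^pdh\qquad(p\ge2).\label{jen}
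\end{equation}
Multiply by $\eps(x)K_r(y)$, integrate over $y$, average, and use
$K_r*K_r\le CK_{2r}$. For the second, average (\ref{tel}) with $K_r$. By
(\ref{G}), the terms with $j>j_0$ contribute at most $ar^{\zeta-1}/2$ if $j_0$
is large. So do the other terms in the region $|h|>Rr$, if $R$ is then taken
large. In what remains, (\ref{har}) bounds every $v$ by a constant times
$v_r(x)$, and (\ref{cmp}) at $h=0$ concludes.

We now derive a lower bound that needs no information on $\Sigma_p$. It says
that almost no energy is dissipated where the local fluctuation is weak.
\emph{Suppose that $H(3,1)$ holds, and that $S_{3-s}(h)\le|h|^{1-s\alpha}$ for
all $h$, with $0<s\le1$ and $0<\alpha\le1/3$. Then for every $a>0$ there is
$b>0$, depending only on $a,s,\alpha$, such that}
\begin{equation}
\big\langle(\eps+\bar\eps_r)\,\mathbf 1\{v_r\le br^\alpha\}\big\rangle\le a
\qquad\text{for }\ \nu^{3/4}/b\le r\le b .\label{low}
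\end{equation}
Note that $H(3,1)$ is an assumption on the absolute third moment, and does not
follow from the $4/5$ law.

Let $B=\{v_r\le br^\alpha\}$, and let $\|\cdot\|_{m,*}$ be the $L^m$ norm for
the average $\av{\int K_r(h)\,\cdot\,dh}$. Apply (\ref{ex}) to the indicator
of $B$. By H\"older's inequality, (\ref{pv}) and (\ref{est}),
\begin{align}
\av{\bar\eps_r\mathbf 1_B}
&\le r^{-1}\|\mathbf 1_Bw\|_{3,*}
\big(\|w\|_{3,*}^2+\|\delta_hP\|_{3/2,*}\big)+\av{|N|+|F|}\nonumber\\
&\le Cr^{-1/3}\|\mathbf 1_Bw\|_{3,*}+C\nu r^{-4/3}+Cr^{1/3}.\label{lb}
\end{align}
Split $w=w_1+w_2$, with $w_1=(u-\bar u_{\theta r})(x+h)$ and $0<\theta\le1$.
Then $\|w_1\|_{3,*}^3\le C\theta r$. The other part is
$w_2=\int K_{\theta r}(y-h)w(x,y)\,dy$, so (\ref{ker}) gives
$|w_2|\le\theta^{-3}e^{|h|/r}v_r(x)$. It is also an average of increments, so
Jensen's inequality gives
\[
\av{|w_2|^3}\le C(|h|+r),\qquad\av{|w_2|^{3-s}}\le C(|h|+r)^{1-s\alpha}.
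\]
On $B$, for $|h|\le Rr$, we have
$|w_2|^3\le(\theta^{-3}e^Rbr^\alpha)^s|w_2|^{3-s}$. For $|h|>Rr$ we use the
third moment and the decay of $K_r$. Altogether
\[
r^{-1}\|\mathbf 1_Bw\|_{3,*}^3\le
C\big[\theta+e^{-R/2}+(b\,\theta^{-3}e^R)^s\big].
\]
Choosing first $\theta$ and $R$, and then $b$, makes the right side of
(\ref{lb}) as small as we wish in the stated range of $r$. Finally, by
(\ref{har}), $v_r(x)\le br^\alpha/2$ implies that the ball of radius $r$ about
$x$ lies in $B$. Hence
$\av{\eps\,\mathbf 1\{v_r\le br^\alpha/2\}}\le C\av{\bar\eps_r\mathbf 1_B}$,
and (\ref{low}) follows on halving $b$.

Suppose in addition that the dissipation is anomalous,
$\av\eps\ge\beta>0$ independently of $\nu$. Taking $a=\beta/2$ in (\ref{low})
and using (\ref{jen}) at $y=0$, we obtain in the same range of scales
\begin{equation}
\av{\eps v_r^p}\ge cr^{p\alpha}\quad(p>0),\qquad
\bar D_p(r)\ge cr^{p\alpha}\quad(p\ge2).\label{low2}
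\end{equation}

To express these bounds through exponents, let $\zeta_q$ be concave and
strictly increasing, with $\zeta_0=0$ and $\zeta_3=1$. Let the bounds on the
structure functions and the force hold uniformly in $\nu$ at each order used.
Then we may take $\alpha=(1-\zeta_{3-s})/s$, which decreases to the left
derivative $\zeta_3'$ as $s\to0$. If $\xi_p$ is the scaling exponent of
$\av{\eps v_r^p}$ or, for $p\ge2$, of $\bar D_p$, we conclude that
\begin{equation}
\zeta_{p+3}-1\ \le\ \xi_p\ \le\ p\,\zeta_3'\ \le\ p\,(1-\zeta_2).\label{sand}
\end{equation}
If $\zeta_q$ is linear on $[3-s,p+3]$, as in the 1941 theory and the
$\beta$-model, the upper and lower bounds agree up to constants, and the
bridge relation follows in full. For any $\zeta_q$ differentiable at $3$, they
agree to first order in $p$.

In the latter case we can also locate the dissipation. Fix $a>0$. Markov's
inequality and (\ref{G}) give
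$\av{\eps\,\mathbf 1\{v_r>r^{\zeta_3'-a}\}}
\le Cr^{\zeta_{p+3}-1-p(\zeta_3'-a)}$,
which vanishes with $r$ when $p$ is small. The set $v_r<r^{\zeta_3'+a}$ is
covered by (\ref{low}) with $s$ small. So, as $r\to0$ and
$r/\nu^{3/4}\to\infty$, \emph{all but a vanishing fraction of the energy is
dissipated where $r^{\zeta_3'+a}\le v_r\le r^{\zeta_3'-a}$.} This is the
picture given by the multifractal model \cite{Fri,MS}, of which an analogue was
proved for a dyadic model \cite{BM}.

If $\eps$ were independent of the increments we would have $\xi_2=\zeta_2$.
The bound (\ref{sand}) excludes this whenever $\zeta_2>2/3$. As an
illustration, take the longitudinal exponents of \cite{CB} to hold for the full
increments. Then $0.53\le\xi_2\le0.62$ and $0.99\le\xi_4\le1.24$, whereas
independence would give $0.69$ and $1.27$.

We turn to correlations with several factors of dissipation. The moment
$\av{\bar\eps_r^2}$ is the average of $\av{\eps(x)\eps(x+h)}$ with the kernel
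$K_r*K_r$, and defines the intermittency exponent by
$\av{\bar\eps_r^2}\sim r^{-\mu}$. Under the assumptions of (\ref{low2}), the
complement of $B$ carries a dissipation of at least $\beta/2$. Its probability
is at most $\av{v_r^3}/(br^\alpha)^3\le Cr^{1-3\alpha}$. H\"older's inequality
then gives, for $n>1$,
\begin{equation}
\av{\bar\eps_r^{\,n}}\ge cr^{-(n-1)(1-3\alpha)},\qquad\text{so that}\qquad
\mu\ge1-3\zeta_3'\ge3\zeta_2-2 .\label{mu}
\end{equation}
An anomalous energy spectrum therefore forces the dissipation to be
intermittent. This is the implication opposite to that of \cite{DI,DDII}.

More is true if the first bridge relation is attained. With $q=p+3n$,
H\"older's inequality gives
$\av{\bar\eps_r^{\,n}v_r^p}\ge\av{\bar\eps_rv_r^{q-3}}^n/\av{v_r^q}^{n-1}$. If
$H(q,\zeta)$ holds and $\Sigma_{q-3}$ stays above a positive constant,
(\ref{coef}) yields $\av{\bar\eps_r^{\,n}v_r^p}\ge cr^{\zeta-n}$. In particular
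(\ref{b1}) at $p=3$ implies $\mu\ge2-\zeta_6$.

The budget (\ref{bud}) limits the energy dissipated during an interval of time,
but not its instantaneous rate. Our upper bound for $n\ge2$ therefore involves
a time average, taken along the coarse-grained flow as in \cite{DI}. Let $X(t)$
solve $\dot X=\bar u_r(X,t)$ with $X(0)=x$. Let $\tau=r/v_r(x)$ be the local
turnover time at $t=0$, and set
\[
\eps_r^*(x)=\frac1\tau\int_0^\tau\bar\eps_r(X(t),t)\,dt ,
\]
with $\eps_r^*=0$ if $v_r(x)=0$. \emph{Let $p\ge0$, $n\ge1$ and $q=p+3n>3$, and
let $H(q,\zeta)$ hold. Then for $\nu^{1/(1+\sigma)}\le r\le1$, $|h|\le r$ and
any $h_1,\dots,h_n$,}
\begin{equation}
\big\langle\eps_r^*(x+h_1)\cdots\eps_r^*(x+h_n)\,|\delta_hu|^p\big\rangle
\le Cr^{\zeta-n}.\label{hier}
\end{equation}
Indeed, integrating (\ref{bud}) along $X$ and using $k\ge0$ gives
\[
\eps_r^*\le\frac{v_r^3}{2r}+\sup_{t>0}\frac1t\int_0^t|Z(t')|\,dt',\qquad
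Z(t)=Y(X(t),t).
\]
The flow $X$ preserves volume, so $Z$ is a stationary process under
$\av{\cdot}$. For such a process and $m>1$, the dominated ergodic theorem
\cite{Wie} bounds the $L^m$ norm of the supremum by $C_m\|Z(0)\|_m$. In the
stated range of $r$, (\ref{est}) gives $\|Y\|_{q/3}\le Cr^{3\sigma-1}$. Hence
$\|\eps_r^*\|_{q/3}\le Cr^{3\sigma-1}$, and H\"older's inequality proves
(\ref{hier}). For $n=2$ and $p=0$, the intermittency exponent of $\eps_r^*$ is
thus at most $2-\zeta_6$.

In summary, one side of the first bridge relation follows from the
Navier-Stokes equation and a bound on a single structure function, at every
order and Reynolds number. For flows with anomalous dissipation and
$\zeta_3=1$, the other side holds to first order in $p$, and the dissipation
can be neither independent of the increments nor free of intermittency once
$\zeta_2>2/3$. Two points remain unproved: that the skewness $\Sigma_p$ stays
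positive in turbulent flows, which is equivalent to equality in (\ref{b1}), and
that the time average can be removed from (\ref{hier}). Both can be tested in
numerical simulations.

\end{document}
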